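\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tsh}{\mathcal{T}}
\newcommand{\Fs}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}{\bar\rho}
\newcommand{\bS}{\bar\Sigma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}
\title{Minimax Limits of Sensing Diffuse Scenes:\\ The Unit-SNR Principle and the Price of Overspread}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
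Rain, plasma, and dense swarms are described by a scattering function, and decisions about them rest on its linear functionals. We ask how accurately these can be measured when every waveform of a given energy, every rule for adapting it to past echoes, and every estimator is allowed. We prove a unit-SNR principle: up to a constant, the Fisher information of any waveform about the interior of a diffuse scene is matched by a random waveform none of whose echo modes exceeds the noise level. Consequently, once the number of looks $M$ reaches the order of the signal-to-noise ratio (SNR) $\gamma$ per look, the minimax error of each interior functional equals, up to constants, a bias term plus an ambiguity-function cost. Quadratic receivers without feedback attain it. We then solve the design problem at a prescribed resolution for all $M$ and $\gamma$. For a scene of delay--Doppler area $A$ resolved into $N_1\times N_2$ cells, the worst-case minimax mean-squared error has order $\min\{1,V/M\}$, where $V=(N_1N_2+A)/\gamma^2+(1+\min\{N_1,A\}\min\{N_2,A\}/A)/\gamma$. The last term contains a self-clutter penalty that no waveform avoids. It reaches $A$ for fine maps of overspread scenes and is absent for one-dimensional profiles. The gain of task-programmed illumination over sense-then-compute and the optimal rates of scattering-function estimation follow.
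\end{abstract}

\section{Introduction}\label{sec:intro}
\IEEEPARstart{W}{hen} scatterers are too numerous to separate, a radar can learn only their mean reflectivity as a function of delay and Doppler shift. This scattering function is the object of weather radar, incoherent scatter radar, radar astronomy, and channel sounding. Its measurement has been studied since the 1960s \cite{gallager,hagfors,gaarder}. The basic questions are what to transmit and what accuracy the best transmission allows.

Azimi-Abarghouyi and Brinton \cite{ots} recently posed these questions for a single functional of the scene, such as the mass predicted to cross a boundary. In their over-the-scene computation, a weighted sum of correlator energies estimates the functional directly, at a receiver-noise cost set by the transmit ambiguity function. That cost governs accuracy at low signal-to-noise ratio (SNR). At high SNR the scene's own fluctuation dominates. There they show that known, ideally grouped scatterers are best read in modes of unit SNR. They leave open the limits for unknown positions and the waveforms that produce such modes.

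The obstacle is that a transmitter cannot assign scatterers to modes. It chooses one function of time, and the echoes of all parts of the scene overlap. The Fisher information then involves the inverse of a waveform-dependent covariance operator. The overlap is most severe for \emph{overspread} scenes, whose product $A$ of delay spread and Doppler spread exceeds one. No waveform can stably identify a realization of such a scene \cite{kozek,pw}, although its scattering function remains identifiable \cite{pz}. Neither result says what overspread costs in accuracy.

We determine this cost. With $M$ looks of SNR $\gamma$, a resolution of $N_1$ delay cells by $N_2$ Doppler cells has minimax mean-squared error (MSE) of order $1\wedge V/M$, where
\begin{equation}\label{eq:law}
V=\frac{N_1N_2+A}{\gamma^2}+\frac1\gamma\Big(1+\frac{(N_1\wedge A)(N_2\wedge A)}{A}\Big)
\end{equation}
and $\wedge,\vee$ denote minimum and maximum. The constants are independent of $A$, $N_1$, $N_2$, $\gamma$, and $M$. The converse rests on a structural theorem: an arbitrary waveform can be replaced, at a constant loss of information, by one whose echo nowhere rises above the noise. For such waveforms the inverse covariance drops out.

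\subsection{Contributions}
\begin{enumerate}
\item \emph{Feedback and processing} (Theorem~\ref{thm:modulus}). For any set of permitted waveforms, a two-point modulus gives the minimax error of every linear functional within a constant once $M\gtrsim\gamma$. Adaptive illumination and nonquadratic processing then gain at most a constant.
\item \emph{The unit-SNR principle} (Theorem~\ref{thm:unit}). Up to a constant, waveforms with no echo mode above unit SNR dominate all others in Fisher information. Restricted to them, the noise cost of \cite{ots} characterizes the semiparametric limit at every SNR and spread.
\item \emph{The resolution law} (Theorem~\ref{thm:law}). We prove \eqref{eq:law} for all parameter values, including a single look. Trains of random-phase bursts attain it.
\item \emph{Computing against imaging} (Corollaries~\ref{cor:gain} and \ref{cor:image}). We find the order of the gain from knowing the task before transmitting, and the minimax rates for estimating a smooth scattering function.
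\end{enumerate}

\section{Related Work}\label{sec:related}
\textbf{Functional sensing and optimum diversity.} The closest work is \cite{ots}, from which we take programs, the transfer identity, and the noise cost. Its bound over all waveforms concerns unbiased estimation of a mass and depends on neither resolution nor spread. The term $1/\gamma$ in \eqref{eq:law} is its counterpart. The rule that fluctuating modes are best used at an SNR of order one is classical in diversity signaling \cite{kennedy,vantrees}, and it guides the choice of baud length for incoherent targets without Doppler spread \cite{damtie}. Those arguments optimize the eigenvalues of a covariance or the parameters of a waveform family. Theorem~\ref{thm:unit} starts from an arbitrary waveform and retains its information about every interior perturbation at once.

\textbf{Scattering-function measurement.} Classical analyses compute the errors of particular soundings and receivers \cite{gallager,hagfors,gaarder}. Pfander and Zheltov \cite{pz} identify every compactly supported scattering function from weighted impulse trains and analyze an unbiased estimator. Incoherent scatter radar uses alternating codes \cite{alt} and numerical searches over amplitude and phase codes \cite{vierinen}. We know of no earlier matching converse over all waveforms that includes self-clutter. Price and Hofstetter \cite{ph} bounded the area that can be cleared around the main lobe of an ambiguity function. Lemma~\ref{lem:clutter} is an operator inequality in that spirit, valid for every receive filter. Its mechanism is the positivity of the partial transpose of a separable state \cite{peres}.

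\textbf{Minimax estimation and design.} Theorem~\ref{thm:modulus} adapts the duality between risk and modulus of continuity \cite{donoho,jn}, together with Elfving's convex-hull description of optimal designs \cite{elfving}. A least-mean-squares recursion \cite{lms} controls the variance caused by drawing waveforms at random. The proof of Theorem~\ref{thm:unit} uses averaging over phase-space shifts \cite{werner} and Gallagher's large-sieve device \cite{gallagher}.

\section{System Model and the Minimax Problem}\label{sec:model}
Signals lie in $L^2(\R)$, and $xy^*$ is the operator $h\mapsto\ip hy x$. For $\xi=(\tau,\nu)$ let $(\Tsh_\xi x)(t)=x(t-\tau)e^{j2\pi\nu(t-\tau/2)}$. Then $\Tsh_\xi\Tsh_{\xi'}=e^{j\pi[\xi,\xi']}\Tsh_{\xi+\xi'}$ with $[\xi,\xi']=\nu\tau'-\tau\nu'$. We write $\chi_{s,h}(\xi)=\ip{\Tsh_\xi s}{h}$, $\chi_s=\chi_{s,s}$, $(\Fs F)(\xi)=\int F(\zeta)e^{j2\pi[\zeta,\xi]}d\zeta$, and $G_a(\xi)=e^{-\pi|\xi|^2/a}$.

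By Moyal's identity \cite{groch}, $\norm{\chi_{s,h}}_2=\norm s\norm h$. Moreover $v\mapsto H_v=\int v(\xi)\Tsh_\xi\,d\xi$ is unitary from $L^2(\R^2)$ onto the Hilbert--Schmidt operators, with inverse $\eta_Q(\zeta)=\tr(Q\Tsh_\zeta^*)$. For integrable $f$ put
\[
\Gamma_{x,y}(f)=\int f(\xi)\,\Tsh_\xi xy^*\Tsh_\xi^*\,d\xi,\qquad \Gamma_s=\Gamma_{s,s}.
\]

A \emph{scene} is a scattering function $\rho\ge0$. A look with waveform $s$ returns a zero-mean circular Gaussian process $r$ with covariance operator $\Sigma=I+\Gamma_s(\rho)$. This is the continuum form of the block Rayleigh model of \cite{ots}, with unit noise density. Scattering amplitudes and noise are renewed independently at each look. All that is known about the scene is $0\le\rho\le\br$ for an \emph{envelope} $\br$. We choose the unit of time so that the delay and Doppler spreads are equal, and let $\Omega$ be the centered square of area $A$.

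\begin{assumption}[Spread $A$]\label{as:spread}
$\kappa\one_\Omega\le A\br\le G_A$ for a fixed $\kappa>0$.
\end{assumption}
\begin{assumption}[Soft edges]\label{as:soft}
If $A>2$, then $A\br\ge\kappa\,\one_\Omega*G_1$.
\end{assumption}
Assumption~\ref{as:spread} holds throughout and admits scenes supported in $\Omega$. Assumption~\ref{as:soft} is needed only in Theorem~\ref{thm:unit}. The Gaussian envelope $\br=G_A/A$ satisfies both with $\kappa=e^{-\pi}$. Waveforms obey $\norm s^2\le\gamma$. Since $\kappa\le\int\br\le1$, the number $\gamma$ is, within a constant, the total SNR per look of the brightest scene.

A \emph{strategy} chooses $s_1,\dots,s_M$ from a set $\W$ of waveforms, each as a possibly randomized function of the earlier returns. It then outputs any estimate $\hat F$. For a real $\Psi\in L^1(\br)$, the minimax error is
\[
e_M(\Psi;\W)=\inf_{\text{strategies}}\ \sup_{0\le\rho\le\br}\Big(\E_\rho\big(\hat F-\textstyle\int\Psi\rho\big)^2\Big)^{1/2}.
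\]
We omit $\W$ when it contains all waveforms of energy at most $\gamma$. Constants $c,C$ and those implied by $\asymp$ depend only on $\kappa$, and on $\theta$ and $\beta$ where these appear.

A \emph{program} reads each look through a finite-rank Hermitian receiver $Q$ and combines the outputs $\ip{Qr}r-\tr Q$ linearly. One output has variance $\tr(Q\Sigma Q\Sigma)$ and mean $\int g_{s,Q}\,\rho$, where $g_{s,Q}(\xi)=\ip{Q\Tsh_\xi s}{\Tsh_\xi s}$. The transfer identity \cite{werner,ots} and its adjoint form are
\begin{equation}\label{eq:transfer}
\Fs g_{s,Q}=\eta_Q\chi_s,\qquad \norm{\Gamma_s(f)}_\HS^2=\int|\Fs f|^2|\chi_s|^2,
\end{equation}
for Hilbert--Schmidt $Q$ and real integrable $f$. With $\bS_s=I+\Gamma_s(\br)$, the Fisher information of a look in the direction $f$, at the brightest scene, is
\[
\I_s(f)=\norm{\bS_s^{-1/2}\Gamma_s(f)\bS_s^{-1/2}}_\HS^2 .
\]

\section{What Feedback and Processing Can Gain}\label{sec:feedback}
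A perturbation of the scene stays hidden if no permitted waveform collects more than unit information about it in $M$ looks. The largest effect of such a perturbation on the functional is
\[
\omega_M(\Psi;\W)=\sup\Big\{\int\Psi f:\ |f|\le\br,\ \sup_{s\in\W}\I_s(f)\le\frac1M\Big\}.
\]
\begin{theorem}[Two-point formula]\label{thm:modulus}
For every nonempty set $\W$ of waveforms of energy at most $\gamma$,
\[
\tfrac1{20}\,\omega_M(\Psi;\W)\le e_M(\Psi;\W)\le\sqrt{3+\tfrac{\gamma}{4M}}\;\omega_M(\Psi;\W).
\]
The upper bound is approached by programs whose waveforms are drawn independently from a finite list, without feedback.
\end{theorem}
The set $\W$ may encode limits on duration, bandwidth, or peak power. The theorem reduces the statistical problem to maximizing $\I_s(f)$ over waveforms.

\section{The Unit-SNR Principle}\label{sec:unit}
\subsection{Self-Clutter}
The following inequality is the source of the overspread penalty.
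\begin{lemma}[Self-clutter inequality]\label{lem:clutter}
For every $s\in L^2(\R)$ and every even integrable $k\ge0$,
\begin{equation}\label{eq:clutter}
\Gamma_s(G_1\,\Fs k)\preceq\Gamma_s(k*G_1).
\end{equation}
In particular, $\Gamma_s(G_{1/b})\preceq b^{-1}\Gamma_s(G_b)$ for $b\ge1$.
\end{lemma}
Thus, whatever the waveform and the filter, a Gaussian cell of area $1/b$ supplies at most a fraction $1/b$ of the response to surrounding clutter of area $b$. Higher power does not change this fraction.

\subsection{Unsaturated Waveforms Suffice}
Call $s$ \emph{unsaturated} if $\norm s^2\le\gamma$ and $\Gamma_s(\br)\preceq I$, so that no echo mode of any scene exceeds unit SNR. Let $\U$ be the set of these waveforms. On $\U$ we have $I\preceq\bS_s\preceq2I$, and hence
\begin{equation}\label{eq:linear}
\tfrac14\norm{\Gamma_s(f)}_\HS^2\le\I_s(f)\le\norm{\Gamma_s(f)}_\HS^2 .
\end{equation}
Define
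\[
K_M(\Psi)=\inf_{\Phi,w}\Big\{\int|\Psi-\Phi|\,\br+\Big(\frac1M\int\frac{|\Fs\Phi|^2}{w}\Big)^{1/2}\Big\}.
\]
Here $\Phi\in L^2(\R^2)$ is real, $w$ ranges over finite convex combinations of the surfaces $|\chi_s|^2$ with $s\in\U$, and $0/0=0$.

\begin{theorem}[Unit-SNR principle]\label{thm:unit}
Let Assumption~\ref{as:soft} hold and fix $0<\theta<1$.
\begin{enumerate}
\item[(i)] For every waveform $s$ there is a random unsaturated waveform $\tilde s$ with $\norm{\tilde s}\le\norm s$ such that, for all bounded real $f$ supported in $\theta\Omega$,
\begin{equation}\label{eq:dominate}
\I_s(f)\le C\int|\Fs f|^2\,\E|\chi_{\tilde s}|^2\le4C\,\E\,\I_{\tilde s}(f).
\end{equation}
\item[(ii)] For every $\Psi\in L^1(\br)$ supported in $\theta\Omega$,
\[
c\,K_M(\Psi)\le e_M(\Psi)\le C\sqrt{1+\gamma/M}\;K_M(\Psi).
\]
Programs on unsaturated waveforms, without feedback, attain the upper bound.
\end{enumerate}
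\end{theorem}
For $\gamma\le1$ every waveform is unsaturated. The content of the theorem is its uniformity in $\gamma$ and $A$. The integral $\int|\Fs\Phi|^2/w$ is the noise cost of \cite{ots} for a mixture of waveforms, so speckle and self-clutter act only by restricting the waveforms to $\U$. As $M\to\infty$, the quantity $MK_M^2$ increases to a possibly infinite limit. Up to constants, this limit is the least asymptotic variance over all strategies when the scene is unknown.

The restriction has a simple sufficient form. Let $\ell^2=\max\{A,1/A,2\}$, and call a time--frequency square of side $\ell$ a \emph{tile}. A waveform is unsaturated if its spectrogram carries energy at most $c(A\vee1)$ on every tile (Lemma~\ref{lem:load}). The proof of (i) averages the information of $s$ over shifts of the scene, which turns it into the information of a noise waveform. Lemma~\ref{lem:clutter} then shows that this noise waveform respects the tile limit.

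\section{The Resolution Law and Comparison with Sense-Then-Compute}\label{sec:law}
\subsection{The Law}
For integers $N_1,N_2\ge1$ put $N=N_1N_2$, $B=N_1/\sqrt A$, $T=N_2/\sqrt A$, and $\Rc=[-T,T]\times[-B,B]$. The functionals of \emph{resolution} $N_1\times N_2$ form the class
\[
\B(N_1,N_2)=\{\Psi\text{ real}:\ \operatorname{supp}\Fs\Psi\subset\Rc,\ \norm\Psi_2^2\le A\}.
\]
Their finest detail is $1/B$ in delay and $1/T$ in Doppler. The normalization is that of a kernel of unit mean square on $\Omega$.

\begin{theorem}[Resolution law]\label{thm:law}
For all $A,\gamma>0$ and $M,N_1,N_2\ge1$, with $V=V(N_1,N_2)$ from \eqref{eq:law},
\[
\sup_{\Psi\in\B(N_1,N_2)}e_M(\Psi)^2\asymp 1\wedge\frac{V}{M}.
\]
The lower bound holds although the strategy may depend on $\Psi$. The upper bound is attained by programs that repeat one random unsaturated waveform whose law does not depend on $\Psi$.
\end{theorem}
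Checking the cases $A\le1$, $N\le A$, and $1<A<N$ gives the equivalent form
\begin{equation}\label{eq:star}
V\asymp\frac{N\vee A}{\gamma\,(\gamma\wedge\gamma_*)},\qquad \gamma_*=\frac{(N_1\vee A)(N_2\vee A)}{A\vee1}.
\end{equation}
Here $\gamma_*$ is the energy at which a burst of the required resolution reaches the tile limit. Below it the error falls as $\gamma^{-2}$. Above it, further energy should go into further bursts, and the error falls as $\gamma^{-1}$. Table~\ref{tab:law} lists the regimes. At high SNR, overspread costs nothing for coarse maps or for profiles of any resolution, and it never costs more than a factor $A$.

\begin{table}[t]\centering\footnotesize
\caption{Orders of the saturation energy and the high-SNR penalty}\label{tab:law}
\begin{tabular}{@{}lcc@{}}\toprule
scene and resolution & $\gamma_*$ & $\gamma V$ for $\gamma\ge\gamma_*$\\\midrule
$A\le1$, any $N_1\times N_2$ & $N$ & $1$\\
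$A>1$, profile $n\times1$ & $n\vee A$ & $1$\\
$A>1$, map $n\times n$, $n\le\sqrt A$ & $A$ & $1$\\
$A>1$, map $n\times n$, $\sqrt A\le n\le A$ & $A$ & $n^2/A$\\
$A>1$, map $n\times n$, $n\ge A$ & $n^2/A$ & $A$\\\bottomrule
\end{tabular}
\end{table}

\subsection{The Value of Programming the Illumination}
A predicted range profile integrates the scene along parallel lines whose slope is set by the prediction horizon \cite{ots}. Let $\B_\vartheta$ be $\B(n,1)$ rotated through the angle $\vartheta$. Its kernels resolve $n$ bins across such lines and vary along them only on the scale of the scene. We model sense-then-compute generously: the illumination may adapt to the echoes and all returns are stored, but the functional is revealed only afterward.

\begin{corollary}[Programmed against unprogrammed sensing]\label{cor:gain}
Let $\br=G_A/A$, and consider the optimal worst-case MSE over scenes, angles $\vartheta$, and $\Psi\in\B_\vartheta$. It has order $1\wedge V(n,1)/M$ if the illumination may depend on $\vartheta$. It has order $1\wedge V(n,n)/M$ if the illumination depends on neither $\vartheta$ nor $\Psi$.
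\end{corollary}
Sense-then-compute therefore pays for the full map, whatever its estimator. The ratio $V(n,n)/V(n,1)$ has order $(n^2+A)/(n+A)$ at low SNR and $1+(n\wedge A)^2/A$ at high SNR. The advantage of programming thus shrinks to a constant for bright underspread scenes. For overspread scenes with $n\ge A$ it remains of order $A$ as $\gamma\to\infty$.

\subsection{Estimating the Whole Scattering Function}
\begin{corollary}[Imaging rates]\label{cor:image}
Let $\br=G_A/A$ and $\beta>0$. Restrict to scenes for which $u\mapsto A\rho(\sqrt A\,u)$ has H\"older norm in $C^\beta(\R^2)$ at most that of $G_1$. Over all strategies, the minimax value of $\E\,A\int_\Omega(\hat\rho-\rho)^2$ has order
\[
1\wedge\min_{n\ge1}\big\{n^{-2\beta}+n^2V(n,n)/M\big\}.
\]
\end{corollary}
For fixed $A$ and $\gamma$, the rate as $M\to\infty$ is $(M\gamma^2)^{-\beta/(\beta+2)}$. For fixed $A$ and $M$, the rate as $\gamma\to\infty$ is $(M\gamma/(A\vee1))^{-\beta/(\beta+1)}$.

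\section{Discussion}\label{sec:discussion}
\textbf{Design rule.} Choose a burst whose duration and bandwidth match the required resolution, and code it with random phases. Raise its energy until it reaches the tile limit. Spend the remaining energy on well-separated further bursts, and read them with the inverse filter of their combined ambiguity surface.

\textbf{Scope and open problems.} Our results are sharp in order, and we have not optimized the constants. They concern diffuse scenes; a finite population has an additional speckle floor \cite{ots}. The converse bounds remain valid under any limit on duration or bandwidth, but the constructions behind Theorems~\ref{thm:unit} and \ref{thm:law} assume room to separate bursts. For an individual functional with $M\ll\gamma$, Theorem~\ref{thm:unit}(ii) leaves a factor $\sqrt{\gamma/M}$ undetermined. Theorem~\ref{thm:unit}(i), Theorem~\ref{thm:law}, and the corollaries have no such gap.

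\section{Conclusion}
In sensing a diffuse scene, driving an echo mode above the noise gains at most a constant factor in information. This reduces waveform design at every SNR to shaping an ambiguity surface under a local energy limit. Solving the reduced problem gives the law \eqref{eq:law}, which no adaptive illumination or estimator can improve in order.

\appendices
\section{Proofs for Section~\ref{sec:feedback}}
We repeatedly use that, for Hermitian $F$ and $0\preceq X\preceq X'$,
\begin{equation}\label{eq:mono}
\tr(FXFX)\le\tr(FXFX')\le\tr(FX'FX').
\end{equation}
\begin{lemma}\label{lem:basic}
(a) If $|f|$ is at most a multiple of $\br$, then $\I_s(f)\le\norm{\Gamma_s(f)}_\HS^2$ and $\I_s(f)\le\frac14\norm s^2\int f^2/\br$.

(b) Let $\br/4\le\rho,\rho'\le3\br/4$. For every strategy, the Kullback--Leibler divergence between the laws of the data satisfies
\[
D(\rho\|\rho')\le16\sum_{i=1}^M\E_\rho\,\I_{s_i}(\rho-\rho').
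\]
If $D(\rho\|\rho')\le1/4$, every estimator has root-mean-square error at least $0.4\,|\int\Psi(\rho-\rho')|$ at one of the two scenes.
\end{lemma}
\begin{proof}
(a) The first bound follows from $\bS_s\succeq I$. For the second, let $Jv=\int v\sqrt{\br}\,\Tsh_\xi s\,d\xi$, $R=J^*J(I+J^*J)^{-1}$, and let $F$ be multiplication by $f/\br$. Since $R^2\preceq J^*J/4$,
\[
\I_s(f)=\tr(FRFR)\le\tr(F^2R^2)\le\tfrac14\tr(F^2J^*J),
\]
and the last trace equals $\norm s^2\int f^2/\br$.

(b) Put $\Sigma'=I+\Gamma_s(\rho')$ and $X=\Sigma'^{-1/2}\Gamma_s(\rho-\rho')\Sigma'^{-1/2}$. Then $\Sigma'\succeq\bS_s/4$ and $X\succeq-\frac23I$. One look has divergence $\tr(X-\log(I+X))\le\norm X_\HS^2\le16\I_s(\rho-\rho')$, and the chain rule sums these terms. If $D\le1/4$, Pinsker's inequality bounds the total variation by $8^{-1/2}$. Le Cam's two-point bound \cite{tsybakov} then gives an MSE of at least $\frac14(1-8^{-1/2})|\int\Psi(\rho-\rho')|^2$.
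\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modulus}]
For the lower bound, apply Lemma~\ref{lem:basic}(b) to $\br/2$ and $\br/2+f/8$, with $f$ feasible for $\omega_M$.

\emph{Duality.} Let $\mathcal K$ consist of the kernels $g_{s,Q}$ with $s\in\W$, $Q$ finite-rank Hermitian, and $\tr(Q\bS_sQ\bS_s)\le1$. By \eqref{eq:mono}, their outputs have variance at most one in every scene. Since $\int g_{s,Q}f=\tr(Q\Gamma_s(f))$,
\begin{equation}\label{eq:support}
\sup_{g\in\mathcal K}\int gf=\sup_{s\in\W}\I_s(f)^{1/2}.
\end{equation}
Taking $f=g\br$ and using Lemma~\ref{lem:basic}(a) gives $\int g^2\br\le\gamma/4$ on $\mathcal K$.

Fix $\omega>\omega_M$. Let $\mathcal C$ be the sum of the unit ball of $L^1(\br)$ and $\sqrt M\operatorname{conv}\mathcal K$. It is convex and has interior points. If $\Psi\notin\omega\mathcal C$, the Hahn--Banach theorem and \eqref{eq:support} give $f\ne0$ with
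\[
\int\Psi f\ge\omega\Big(\norm{f/\br}_\infty+\sqrt M\sup_{s\in\W}\I_s(f)^{1/2}\Big).
\]
Rescaling $f$ so that the bracket equals one contradicts $\omega>\omega_M$. Hence some finite convex combination $\bar g$ of elements of $\mathcal K$ satisfies
\begin{equation}\label{eq:decomp}
\int|\Psi-\omega\sqrt M\,\bar g|\,\br\le\omega .
\end{equation}

\emph{The estimator.} Work in $L^2(\br)$, where $U=\rho/\br$ has norm at most one. In look $i$, draw a kernel $g_i$ independently with the weights defining $\bar g$, and let $y_i$ be its output. Starting from $U_1=0$, set
\[
\varepsilon_i=y_i-\ip{g_i}{U_i},\qquad U_{i+1}=U_i+(4/\gamma)\varepsilon_ig_i .
\]
Given $g_i$ and the past, $\varepsilon_i$ has mean $d_i=\ip{g_i}{U-U_i}$ and second moment at most $d_i^2+1$. As $\norm{g_i}^2\le\gamma/4$,
\[
\E\norm{U-U_{i+1}}^2\le\E\norm{U-U_i}^2+(4/\gamma)(1-\E d_i^2).
\]
Summing gives $\sum_i\E d_i^2\le M+\gamma/4$, so $\sum_i\E\varepsilon_i^2\le2M+\gamma/4$. Let $\hat F=\omega M^{-1/2}\sum_i(\ip{\bar g}{U_i}+\varepsilon_i)$, which is linear in the $y_i$. Given the past, each summand has mean $\int\bar g\rho$. The variance of $\hat F$ is therefore at most $\omega^2(2+\gamma/(4M))$, and its bias is at most $\omega$ by \eqref{eq:decomp}.
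\end{proof}

\section{Proofs for Section~\ref{sec:unit}}
Let $\varphi(t)=2^{1/4}\alpha^{-1/2}e^{-\pi t^2/\alpha^2}$, with $\alpha=1$ unless stated otherwise. Put $\varphi_\lambda=\Tsh_\lambda\varphi$ and $Sx(\lambda)=\ip x{\varphi_\lambda}$. Then $\int\varphi_\lambda\varphi_\lambda^*d\lambda=I$ and $|\chi_\varphi(\zeta)|^2=e^{-\pi(\zeta_1^2/\alpha^2+\alpha^2\zeta_2^2)}$.

\begin{proof}[Proof of Lemma~\ref{lem:clutter}]
By \eqref{eq:transfer}, $\Fs(Sx\,\overline{Sy})=\chi_\varphi\overline{\chi_{y,x}}$ and $\Fs|\chi_{s,h}|^2=\chi_s\overline{\chi_h}$. Parseval's identity therefore gives, for every $\alpha$,
\begin{multline}\label{eq:direct}
\ip{\Gamma_s(k*|\chi_\varphi|^2)h}h\\=\iint k(\lambda-\lambda')\,|Ss(\lambda)|^2|Sh(\lambda')|^2d\lambda\,d\lambda',
\end{multline}
since both sides equal $\int\Fs k\,|\chi_\varphi|^2\chi_s\overline{\chi_h}$. In the same way, with $p=Ss\,\overline{Sh}$,
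\[
\ip{\Gamma_s(|\chi_\varphi|^2\Fs k)h}h=\iint k(\lambda-\lambda')\,p(\lambda)\overline{p(\lambda')}\,d\lambda\,d\lambda'.
\]
Now $2|p(\lambda)p(\lambda')|\le|Ss(\lambda)Sh(\lambda')|^2+|Ss(\lambda')Sh(\lambda)|^2$. As $k$ is even and nonnegative, this proves \eqref{eq:clutter}. For $b>1$, the choice $k=\frac b{b-1}G_{b-1}$ has $k*G_1=G_b$ and $G_1\Fs k=bG_{1/b}$.
\end{proof}

Define the \emph{load} $L(s)=(A\vee1)^{-1}\sup_D\int_D|Ss|^2$, the supremum being over all axis-parallel tiles $D$.
\begin{lemma}\label{lem:load}
For $1/\ell\le\alpha\le\ell$, in operator norm,
\[
\norm{\Gamma_s(\br)}\le2(A\vee1)^{-1}\norm{\Gamma_s(G_{\ell^2})}\le C\,L(s).
\]
\end{lemma}
\begin{proof}
For $A\ge1/2$ the first inequality follows from $G_A\le G_{\ell^2}$. For $A<1/2$ it follows from Lemma~\ref{lem:clutter} with $b=1/A$. For the second, $G_{\ell^2}\le G_{2\ell^2}=k*|\chi_\varphi|^2$ for a Gaussian $0\le k\le2G_{2\ell^2}$. By \eqref{eq:direct}, the norm is at most $\sup(k*|Ss|^2)$. Summing over a tiling bounds this by $C(A\vee1)L(s)$.
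\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unit}(i)]
Let $\Delta=\frac{1-\theta}4\Omega$ and $\Omega_i=\theta\Omega+i\Delta$, so that $\Omega_4=\Omega$. Put $\rho_0=A^{-1}\one_{\Omega_2}$ if $A\le2$, and $\rho_0=A^{-1}\one_{\Omega_2}*G_1$ otherwise. With $\Sigma_0=I+\Gamma_s(\rho_0)$, the assumptions give
\begin{equation}\label{eq:shift}
\kappa\,\Tsh_\eta\Sigma_0\Tsh_\eta^*\preceq\bS_s\qquad(\eta\in\Delta).
\end{equation}
This is the only property of $\bS_s$ used below. Define the vector-valued function $z(\xi)=\one_{\Omega_1}(\xi)\,\Sigma_0^{-1/2}\Tsh_\xi s$.

\emph{Step 1: small cells.} For every axis-parallel square $q$ of side $1/\ell$ and every $u\in L^2(q)$,
\begin{equation}\label{eq:cell}
\Big\|\int_q u\,z\Big\|^2\le C(A\wedge1)\int_{q\cap\Omega_1}|u|^2 .
\end{equation}
By duality it suffices to show $\Gamma_s(\one_{q\cap\Omega_1})\preceq C(A\wedge1)\Sigma_0$. For $A\le2$ this follows from $\one_{\Omega_1}\le A\rho_0$.

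For $A>2$, take $k=|\Delta/2|^{-1}\one_{\Delta/2}*\one_{\Delta/2}$. Then $0\le k\le\one_\Delta$, $\Fs k\ge0$, and $G_1\Fs k\ge cA$ on $[-1/\ell,1/\ell]^2$. Conjugating \eqref{eq:clutter} by $\Tsh_\eta$, for a point $\eta\in q\cap\Omega_1$, gives
\[
cA\,\Gamma_s(\one_q)\preceq\Gamma_s(\one_{\eta+\Delta}*G_1)\preceq A\,\Gamma_s(\rho_0).
\]

\emph{Step 2: averaging over shifts.} Let $(e_i)$ be an orthonormal basis of $L^2(\R)$, let $y_i(\xi)=\ip{e_i}{z(\xi)}$, and put $P=A^{-1}\sum_iH_{y_i}^*H_{y_i}$. Take $v\in L^2(\Omega_0)$ and $\eta\in\Delta$. Then $\Tsh_\eta^*H_v=H_{v'}$ with $v'$ supported in $\Omega_1$. By \eqref{eq:shift},
\[
\kappa\norm{\bS_s^{-1/2}H_vs}^2\le\Big\|\int v'z\Big\|^2=\sum_i|\tr(\Tsh_\eta^*H_vH_{y_i}^*)|^2 .
\]
Average over $\eta\in\Delta$ and extend the last integral to $\R^2$. Moyal's identity turns it into $\sum_i\norm{H_vH_{y_i}^*}_\HS^2$. Hence
\begin{equation}\label{eq:twirl}
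\norm{\bS_s^{-1/2}H_vs}^2\le C\tr(H_vPH_v^*).
\end{equation}

\emph{Step 3: the energy of $P$ on a tile.} Partition the plane into tiles $D_n$ with centers $\lambda_n$. Let $m(\delta)=(1+|\delta|/\ell)^3$, $m_n=m(\cdot-\lambda_n)$, and $\norm x_n^2=\int m_n^2|Sx|^2$. With $x_{i,\lambda}=A^{-1/2}H_{y_i}^*\varphi_\lambda$ we have $P=\sum_i\int x_{i,\lambda}x_{i,\lambda}^*d\lambda$. We claim that $t_n=\sum_i\int_{D_n}\norm{x_{i,\lambda}}_n^2d\lambda$ satisfies
\begin{equation}\label{eq:tn}
\sum_nt_n\le C\norm s^2,\qquad\sup_nt_n\le C(A\vee1).
\end{equation}

Let $a_\delta(\xi)=\ip{\varphi}{\Tsh_\xi\Tsh_{-\delta}\varphi}$, so that $|a_\delta|^2=G_1(\cdot-\delta)$, and let
\[
F_\delta(\lambda)=\int z(\xi)a_\delta(\xi)e^{-j2\pi[\xi,\lambda]}d\xi .
\]
By the commutation rule, $\ip{\varphi_\lambda}{\Tsh_\xi\varphi_{\lambda-\delta}}$ equals $a_\delta(\xi)e^{-j2\pi[\xi,\lambda]}$ up to a phase independent of $\xi$. Hence $\sum_i|Sx_{i,\lambda}(\lambda-\delta)|^2=A^{-1}\norm{F_\delta(\lambda)}^2$. Since $m_n(\lambda-\delta)\le Cm(\delta)$ on $D_n$,
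\begin{equation}\label{eq:tn2}
t_n\le\frac CA\int m(\delta)^2\int_{D_n}\norm{F_\delta(\lambda)}^2d\lambda\,d\delta .
\end{equation}
Put $h(\delta)=\int_{\Omega_1}|a_\delta|^2$. Because $\ell\ge1\vee\sqrt A$, we have $\int m^2h\le CA$. Plancherel's identity gives $\int_{\R^2}\norm{F_\delta}^2\le\norm s^2h(\delta)$, which proves the first half of \eqref{eq:tn}.

For the second half, let $q_0$ be the centered square of side $1/\ell$. The Fourier transform of $\ell^2\one_{q_0}$ is at least $4/\pi^2$ on the centered tile. Insert its translate to $D_n$ as a weight, and apply Plancherel's identity and then \eqref{eq:cell}:
\begin{align*}
\int_{D_n}\norm{F_\delta}^2&\le C\ell^4\int\Big\|\int_{\eta+q_0}z\,a_\delta\,e^{-j2\pi[\xi,\lambda_n]}d\xi\Big\|^2d\eta\\
&\le C\ell^2(A\wedge1)\,h(\delta).
\end{align*}
As $\ell^2(A\wedge1)\le2(A\vee1)$, inequality \eqref{eq:tn2} completes \eqref{eq:tn}.

\emph{Step 4: one pulse per tile.} Independently for each $n$ with $t_n>0$, draw $(i,\lambda)$, $\lambda\in D_n$, with density $\norm{x_{i,\lambda}}_n^2/t_n$. Set $x_n=\pm\sqrt{t_n}\,x_{i,\lambda}/\norm{x_{i,\lambda}}_n$ with a fair random sign, and let $x=\sum_nx_n$. Since $\sum_nm_n^{-1}\le C$, the Cauchy--Schwarz inequality gives
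\[
|Sx|^2\le C\sum_nm_n|Sx_n|^2,
\]
and likewise for any subsum. By \eqref{eq:tn}, the series converges in $L^2$ and $\norm x^2\le C\norm s^2$. For any tile $D$, we get $\int_D|Sx|^2\le C\sum_nt_n\sup_Dm_n^{-1}$, so $L(x)\le C$. These bounds hold for every outcome, and $\E\,xx^*=P$ by construction.

\emph{Step 5: comparison of informations.} Let $J_yv=H_vy$ for $v\in L^2(\Omega_0)$, so that $\Gamma_{x,y}(f)=J_xfJ_y^*$. With $R=J_s^*\bS_s^{-1}J_s$ we have $\I_s(f)=\tr(fRfR)$, and \eqref{eq:twirl} says that $R\preceq C\,\E J_x^*J_x$. If $x'$ is an independent copy of $x$, then \eqref{eq:mono} gives
\[
\I_s(f)\le C\,\E\tr(fJ_x^*J_xfJ_{x'}^*J_{x'})=C\,\E\norm{\Gamma_{x,x'}(f)}_\HS^2 .
\]
Let $\tilde s=c(x+\epsilon x')$, with $\epsilon$ independent and uniform on the unit circle. For small $c$ we have $\norm{\tilde s}\le\norm s$ and $L(\tilde s)\le1$, and $\tilde s\in\U$ by Lemma~\ref{lem:load}. Orthogonality of $1,\epsilon,\bar\epsilon$ gives $\E\norm{\Gamma_{\tilde s}(f)}_\HS^2\ge c^4\E\norm{\Gamma_{x,x'}(f)}_\HS^2$. Together with \eqref{eq:transfer} and \eqref{eq:linear}, this is \eqref{eq:dominate}.
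\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unit}(ii)]
Write $\omega^\U=\omega_M(\Psi;\U)$. By Theorem~\ref{thm:modulus}, it suffices to show $K_M\asymp\omega^\U\le C\omega_M(\Psi)$.

Let $f$ be feasible for $\omega^\U$. By \eqref{eq:transfer} and \eqref{eq:linear}, $\int|\Fs f|^2w\le4/M$ for every admissible $w$. Splitting $\int\Psi f=\int(\Psi-\Phi)f+\int\Phi f$ and applying Cauchy--Schwarz gives $\omega^\U\le2K_M$.

Conversely, take \eqref{eq:decomp} for $\W=\U$, with $\bar g=\sum_k\pi_kg_{s_k,Q_k}$. Here $\norm{Q_k}_\HS\le1$. For $w=\sum_k\pi_k|\chi_{s_k}|^2$, identity \eqref{eq:transfer} gives $|\Fs\bar g|^2\le w\sum_k\pi_k|\eta_{Q_k}|^2$. Choosing $\Phi=\omega\sqrt M\bar g$ yields $K_M\le2\omega^\U$.

Finally, let $f$ again be feasible for $\omega^\U$. The set $\U$ is convex and invariant under phase factors and under $\Tsh_\zeta$. Polarization, $\Gamma_{x,y}=\sum_{k=0}^3j^k\Gamma_{(x+j^ky)/2}$, therefore gives $\norm{\Gamma_{x,y}(f)}_\HS\le8/\sqrt M$ for $x,y\in\U$. Choose $0\le\psi\le1$, equal to one on $\theta\Omega$ and supported in $\frac{1+\theta}2\Omega$, with $\norm{\Fs\psi}_1\le C$. Then
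\[
\Gamma_s(\psi f)=\int\Fs\psi(\zeta)\,\Tsh_\zeta\,\Gamma_{\Tsh_\zeta^*s,s}(f)\,d\zeta ,
\]
so $\norm{\Gamma_s(\psi f)}_\HS^2\le C/M$ on $\U$. Part (i), with $\frac{1+\theta}2$ in place of $\theta$, gives $\I_s(\psi f)\le C/M$ for every waveform. Hence $c\psi f$ is feasible for $\omega_M(\Psi)$, and $\int\Psi\psi f=\int\Psi f$.
\end{proof}

\section{Proofs for Section~\ref{sec:law}}
Counting the tiles that cover $\Rc$ gives
\begin{equation}\label{eq:tiles}
\gamma_*\asymp(A\vee1)(1\vee T/\ell)(1\vee B/\ell).
\end{equation}
\begin{lemma}\label{lem:info}
Let $f$ be a random real function supported in $\Omega/2$, with $|f|\le\br$ and
\[
\E|\Fs f(\zeta)|^2\le CN^{-1}(1+|\zeta_1|/T)^{-2}(1+|\zeta_2|/B)^{-2}.
\]
Then $\E\,\I_s(f)\le C'/V$ for every $s$ of energy at most $\gamma$.
\end{lemma}
\begin{proof}
We have $\norm{\chi_s}_2\le\gamma$, $|\chi_s|\le\gamma$, and $\norm f_2^2\le1/A$. Lemma~\ref{lem:basic}(a) and \eqref{eq:transfer} thus give $\E\I_s(f)\le C\gamma^2/(N\vee A)$. By \eqref{eq:star}, it remains to prove the bound $C\gamma\gamma_*/(N\vee A)$. If $A\le2$ or $N\le A$, then $\gamma_*\asymp N\vee A$, and $\I_s(f)\le\gamma/4$ suffices. Assume $2<A<N$.

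\emph{Softening the edges.} With $\theta=1/2$, let $\rho_1$ be the restriction of $\kappa A^{-1}\one_{\Omega_3}*G_1$ to the complement of $\Omega$. Its mass is at most $Ce^{-cA}\le C/A$. The operator $\Sigma_1=\bS_s+\Gamma_s(\rho_1)$ satisfies \eqref{eq:shift} in place of $\bS_s$.

Let $Y=\bS_s^{-1}-\Sigma_1^{-1}\succeq0$ and $X=\Gamma_s(f)$. Since $|f|\le\br$, we have $X\bS_s^{-1}X\preceq\bS_s$. Therefore
\begin{align*}
\I_s(f)-\tr(\Sigma_1^{-1}X\Sigma_1^{-1}X)&\le2\tr(YX\bS_s^{-1}X)\\
&\le2\tr(Y\bS_s)\\
&=2\tr(\Sigma_1^{-1}\Gamma_s(\rho_1)).
\end{align*}
This is at most $C\gamma/A\le C\gamma\gamma_*/N$.

\emph{The main term.} The proof of Theorem~\ref{thm:unit}(i) bounds $\tr(\Sigma_1^{-1}X\Sigma_1^{-1}X)$ by $C\int|\Fs f|^2\E|\chi_{\tilde s}|^2$. Here $L(\tilde s)\le1$, and the law of $\tilde s$ does not depend on $f$. For any tile $D$, Lemma~\ref{lem:load} and conjugation by a shift give
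\[
\int_D|\chi_{\tilde s}|^2=\ip{\Gamma_{\tilde s}(\one_D)\tilde s}{\tilde s}\le CA\gamma .
\]
By \eqref{eq:tiles}, each translate of $\Rc$ carries at most $C\gamma\gamma_*$. Summing over a tiling by these translates finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
\emph{Lower bound.} Divide $\Omega/2$ into $N_1\times N_2$ equal cells with centers $(\tau_k,\nu_k)$, $k=(k_1,k_2)$. Fix a nonzero smooth even $0\le\psi\le1$ supported in $(-\frac12,\frac12)$, and let
\begin{equation}\label{eq:bumps}
f_k(\tau,\nu)=\kappa A^{-1}\psi(2B(\tau-\tau_k))\,\psi(2T(\nu-\nu_k)).
\end{equation}
Then $|\Fs f_k(\zeta)|=\frac{\kappa}{4N}|\hat\psi(\zeta_2/2B)\hat\psi(\zeta_1/2T)|$, which is at least $c/N$ on $\Rc$.

The Rudin--Shapiro signs satisfy $|\sum_{i\le n}\epsilon_ie^{jit}|\le5\sqrt n$ for all $n$ and $t$ \cite{rudin}. Hence $f=\sum_k\epsilon_{k_1}\epsilon_{k_2}f_k$ meets the hypothesis of Lemma~\ref{lem:info}, and $c(1\wedge\sqrt{V/M})f$ is feasible for $\omega_M$. The trigonometric polynomial in $\Fs f$ has mean square $N$ on $\Rc$, so $\int_\Rc|\Fs f|^2\ge cTB/N=c/A$.

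Define $\Psi$ by $\Fs\Psi=A\one_\Rc\Fs f$. Then $\Psi\in\B(N_1,N_2)$ and $\int\Psi f\ge c$. The lower bound of Theorem~\ref{thm:modulus} applies.

\emph{One burst.} The zero estimator has MSE at most one, so we must reach $CV/M$. If $N<A$, increase $N_1$ to the real number $A/N_2$. This enlarges the class and leaves the right side of \eqref{eq:star} unchanged. We may thus assume $TB\ge1$. Since also $T,B\ge1/\ell$, we can choose a window width $\alpha$ with $\frac1B\vee\frac1\ell\le\alpha\le T\wedge\ell$. Let $\Lambda=(\alpha\mathbb Z\times\alpha^{-1}\mathbb Z)\cap2\Rc$, $E=\gamma\wedge\gamma_*$, and
\[
u=a\sum_{\lambda\in\Lambda}(\epsilon_\lambda+\epsilon_\lambda')\varphi_\lambda,\qquad a^2=\frac{c_0E}{TB}.
\]
The phases are independent and uniform on $(\pm1\pm j)/\sqrt2$. By Cauchy--Schwarz, $|Su|^2\le Ca^2\sum_\lambda|\chi_\varphi(\cdot-\lambda)|$. Integrating over the plane and over a tile, and using \eqref{eq:tiles}, gives $\norm u^2\le Cc_0E$ and $L(u)\le Cc_0$. Fix $c_0$ so small that $\norm u^2\le E/2$ and the last bound in Lemma~\ref{lem:load} is at most $1/2$.

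The monomials $\epsilon_\lambda\overline{\epsilon'_{\lambda'}}$ are orthonormal, and orthogonal to the other terms of $\chi_u(\zeta)$. For $\zeta\in\Rc$, the lattice point nearest to $\zeta$ is a difference of at least $cTB$ pairs in $\Lambda$. Thus
\[
\E|\chi_u(\zeta)|^2\ge a^4\sum_{\lambda,\lambda'}|\chi_\varphi(\zeta+\lambda-\lambda')|^2\ge ca^4TB .
\]
As $\chi_u(\zeta)$ is a quadratic polynomial in independent signs, Bonami's inequality \cite{odonnell} gives $\E|\chi_u(\zeta)|^4\le C(\E|\chi_u(\zeta)|^2)^2$. By the Paley--Zygmund inequality there is a constant $p>0$ such that, for all $\zeta\in\Rc$,
\[
\Pr\{|\chi_u(\zeta)|^2\ge w_0\}\ge p,\qquad w_0=cE^2/(TB).
\]

\emph{Filling the zeros.} Let $u_1,\dots,u_m$ be independent copies of $u$, and put $q=1-p/4$ and $n=\lfloor\gamma/E\rfloor$. Form a list $(s_k)$ containing $n$ copies of each $\sqrt{(1-q)q^{i-1}}\,u_i$. Its total energy is at most $\gamma/2$. Put $w=\sum_k|\chi_{s_k}|^2$, and let $\Rc'$ be the symmetric subset of $\Rc$ on which some $|\chi_{u_i}|^2\ge w_0$. Splitting according to the first such $i$ gives, on $\Rc$,
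\[
\E\frac{\one_{\Rc'}}{w}\le\frac{1}{n(1-q)^2w_0}\sum_{i\ge0}\Big(\frac{1-p}{q^2}\Big)^i\le\frac{C\,TB}{\gamma E}.
\]
For $\Psi\in\B(N_1,N_2)$, define Hermitian receivers by $\eta_{Q_k}=\one_{\Rc'}\Fs\Psi\,\overline{\chi_{s_k}}/w$. By \eqref{eq:transfer}, $\Psi'=\sum_kg_{s_k,Q_k}$ has transform $\one_{\Rc'}\Fs\Psi$. Using $\br\le1/A$, $\int\br\le1$, and $ATB=N\ge A$, we obtain
\[
\E\Big(\int|\Psi-\Psi'|\br\Big)^2\le(1-p)^m,\qquad\E\sum_k\norm{Q_k}_\HS^2\le CV .
\]

\emph{One waveform.} Let $U_k=\Tsh_{(k\tau_0,0)}$, $s=\sum_kU_ks_k$, and $Q=\sum_kU_kQ_kU_k^*$. As $\tau_0\to\infty$, we have $\norm s^2\to\sum_k\norm{s_k}^2$ and $\limsup L(s)\le\max_kL(s_k)$. So $s\in\U$ for large $\tau_0$, by Lemma~\ref{lem:load}. Also $\norm Q_\HS^2\to\sum_k\norm{Q_k}_\HS^2$. Since $U_k^*s\to s_k$ weakly and $Q_k$ is compact, $g_{s,Q}\to\Psi'$ pointwise and boundedly.

Spectral truncation makes $Q$ finite-rank with an arbitrarily small uniform change of its kernel. The mean of $M$ outputs then has conditional variance at most $4\norm Q_\HS^2/M$, and its mean-square bias is arbitrarily small for large $m$ and $\tau_0$. Its MSE is thus at most $CV/M$ in every scene.

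The phases have finitely many outcomes. The class $\B(N_1,N_2)$ is uniformly bounded and equicontinuous, hence totally bounded in $L^1(\br)$. Passing to a fine finite net, one choice of $m$ and $\tau_0$ serves all $\Psi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gain}]
The fractional Fourier transform is unitary and rotates the delay--Doppler plane, and $\br$ is rotation invariant. Theorem~\ref{thm:law} therefore gives the first claim. It also gives the upper bound in the second, since $\B_\vartheta\subset\B(2n,2n)$.

For the lower bound, fix a nonzero smooth $0\le\psi_1\le1$ supported in $[-\frac14,\frac14]^2$. Fix a Schwartz function $\psi_2\ge0$, positive on that square, whose spectrum lies in the disc of radius $\frac12$. For $|\zeta_0|\le n/(2\sqrt A)$ let
\begin{align*}
f(\xi)&=\kappa A^{-1}\psi_1(\xi/\sqrt A)\cos2\pi[\zeta_0,\xi],\\
\Psi(\xi)&=c\,\psi_2(\xi/\sqrt A)\cos2\pi[\zeta_0,\xi].
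\end{align*}
Then $\Psi\in\B_\vartheta$ for a suitable $\vartheta$, and $\int\Psi f\ge c'$ uniformly in $\zeta_0$. For $\zeta_0$ uniform on its disc, $\E|\Fs f(\zeta)|^2\le Cn^{-2}(1+\sqrt A|\zeta|/n)^{-4}$. So Lemma~\ref{lem:info} applies with $N_1=N_2=n$.

Let $\rho=\br/2$ and $\varepsilon=c(1\wedge\sqrt{V(n,n)/M})$. Under $\rho$, the law of the transmitted waveforms does not depend on $\zeta_0$. By Lemma~\ref{lem:basic}(b), the mean of $D(\rho\|\rho+\varepsilon f)$ over $\zeta_0$ is at most $1/4$. For some $\zeta_0$, every estimator of the corresponding functional thus has error at least $c\varepsilon$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:image}]
Write $V=V(n,n)$. Let $k$ be a real Schwartz function whose transform is supported in $[-1,1]^2$ and equals one near the origin. For $\xi_0\in\Omega$, put $\Psi=n^2k(n(\xi_0-\cdot)/\sqrt A)$. Taylor's formula gives $|\int\Psi\rho-A\rho(\xi_0)|\le Cn^{-\beta}$, and $c\Psi/n\in\B(n,n)$. The single waveform law of Theorem~\ref{thm:law} serves all $\xi_0$ and yields risk $C(n^{-2\beta}+n^2V/M)$. The zero estimator has risk at most one.

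For the converse, take the bumps \eqref{eq:bumps} with $N_1=N_2=n$. The scenes $\br/2+\varepsilon\sum_k\pm f_k$ belong to the class for $\varepsilon=c(n^{-\beta}\wedge n\sqrt{V/M})$. Lemma~\ref{lem:info}, applied with independent random signs, gives $\sum_k\I_s(f_k)\le C/V$ for every $s$. By Lemma~\ref{lem:basic}(b), the divergence caused by flipping one sign, averaged over the $n^2$ cells, is at most $C\varepsilon^2M/(n^2V)\le1/4$. Assouad's argument \cite{tsybakov} then shows that a constant fraction of the signs is misjudged on average, so the risk is at least $c\varepsilon^2$.

Finally, $n^{-2\beta}$ decreases and $n^2V$ increases, each by a bounded factor from $n$ to $n+1$. Maximizing the lower bound over $n$ therefore matches the upper bound.
\end{proof}

\end{document}
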